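\documentclass[11pt,a4paper]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\dv}{\operatorname{div}}

\title{\bfseries The singular $Q$-curvature equation on spheres:\\[0.4em]
\large a Schwarz lemma and uniqueness up to the second resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study conformal metrics of constant $Q$-curvature on $\Sph^n$, $n\ge3$,
with conical singularities of positive order. The divisor may be any
nonnegative measure of total order at most two, so that the volume is at
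most twice that of the round sphere. After a M\"obius transformation the
volume form of every such metric is at most an absolute constant times the
round one. This fails in dimension two and under every larger volume bound.
It gives existence for every stable divisor, including the resonant
endpoint. In all sufficiently large dimensions we obtain a complete
classification. A solution exists exactly when the divisor is stable or
consists of two points of equal order, and it is unique, up to dilation in
the second case. Uniqueness fails just above total order two. In the
remaining dimensions the same classification holds for small total order.
\end{abstract}

{\setcounter{tocdepth}{1}\tableofcontents}

\section{The geometric equation and the uniqueness problem}
A degree formula counts conical metrics of constant $Q$-curvature with
signs. It cannot show that a solution is unique, or that there is none when
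the degree vanishes. Both questions are difficult for positive conical
orders. The volume then exceeds that of the round sphere, the solutions are
saddle points, and several bubbles may collide at one cone point. We prove
an a priori bound that holds up to twice the round volume and depends on
neither the singularities nor the dimension. In high dimensions it
answers both questions on the whole range.

Let $(\Sph^n,g_0)$ be the unit sphere, $\sigma$ its normalized volume and $P$
its critical GJMS operator. Functions are regarded as densities with respect
to $\sigma$. A \emph{divisor} is a finite nonnegative Borel measure $D$, and its
mass $|D|$ is the \emph{total order}. We consider distributional solutions of
\begin{equation}\label{eq:main}
 Pv+(n-1)!=(n-1)!\,\bigl(e^{nv}-\tfrac12D\bigr),\qquad v,\ e^{nv}\in L^1(\Sph^n).
\end{equation}
For $D=\sum_j\gamma_j\delta_{q_j}$ the metric $g=e^{2v}g_0$ has $Q$-curvature
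$(n-1)!$ off the points $q_j$, and $v-\gamma_j\log|\xi-q_j|$ is bounded near
$q_j$. As $D$ varies over all divisors, \eqref{eq:main} describes all
conformal metrics with $Q_g\le(n-1)!$ in the sense of measures.
The volume relative to the round sphere is
\[
 \rho=\int e^{nv}\,d\sigma=1+\tfrac12|D| .
\]
The values $\rho=1$ and $\rho=2$ are the masses of one and two ordinary
bubbles. We call $D$ \emph{stable} if $D(\{q\})<|D|/2$ for every $q$. For
finitely many points these are the strict polygon inequalities
$\gamma_j<\sum_{i\ne j}\gamma_i$. We call $D$ a \emph{football} if
$D=\gamma(\delta_p+\delta_q)$ with $p\ne q$ and $\gamma>0$.

\begin{theorem}[Schwarz lemma]\label{thm:schwarz}
There is an absolute constant $C$ with the following property. Let $n\ge3$
and let $g=e^{2v}g_0$ solve \eqref{eq:main} with $|D|\le2$. Then there is a
M\"obius transformation $T$ such that
\[
 dV_{T^*g}\le C\,dV_{g_0}.
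\]
\end{theorem}

\begin{theorem}[Classification in high dimensions]\label{thm:class}
There is $n_0$ such that the following holds for all $n\ge n_0$ and all
divisors with $0<|D|\le2$.
\begin{enumerate}
\item[(i)] If $D$ is stable, \eqref{eq:main} has exactly one solution. It is
nondegenerate and has Morse index $n+1$.
\item[(ii)] If $D$ is a football, \eqref{eq:main} has exactly one solution
up to the dilations fixing its two points. When these are antipodal, the
solution is rotationally symmetric about their axis.
\item[(iii)] In all other cases \eqref{eq:main} has no solution.
\end{enumerate}
\end{theorem}

The number $n_0$ does not depend on the number, the positions or the orders
of the cone points. The Morse index is that of the form \eqref{eq:H}.
For $n=4$ and finitely many points of negative order,
Ahmedou--Wu--Zhang \cite{AWZ2} computed the degree of \eqref{eq:main} from the
series $(1-x)^{2-N}\prod_{j=1}^N(1-x^{1+\gamma_j})$. Evaluated formally at
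positive orders and nonresonant $1<\rho<2$, their formula gives $-1$ for stable
divisors and $0$ otherwise. Theorem~\ref{thm:class} gives the corresponding
exact count. The next theorem applies in particular to the singular Paneitz
equation on $\Sph^4$.

\begin{theorem}[Every dimension]\label{thm:all}
Let $n\ge3$ and $0<|D|\le2$.
\begin{enumerate}
\item[(i)] If $D$ is stable, \eqref{eq:main} has a solution.
\item[(ii)] There is $\tau_n>0$ such that all conclusions of
Theorem~\ref{thm:class} hold when $|D|\le\tau_n$.
\item[(iii)] There is a weak neighborhood $\mathcal U_n$ of $\sigma$ such that
\eqref{eq:main} has exactly one solution when $D/|D|\in\mathcal U_n$.
\end{enumerate}
\end{theorem}

The threshold two is sharp, for the bound and for uniqueness.

\begin{proposition}[Sharpness]\label{prop:sharp}
The conclusion of Theorem~\ref{thm:schwarz} fails for $n=2$. For every $n\ge3$
and $\epsilon>0$ it fails in the class $|D|\le2+\epsilon$, and there is a finitely
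supported stable divisor with $|D|<2+\epsilon$ for which \eqref{eq:main} has at
least two solutions.
\end{proposition}

We do not compute $n_0$ or $\tau_n$. We expect Theorem~\ref{thm:class} to hold
for every $n\ge3$, but we do not prove it on the full range in dimension four.

\smallskip
\noindent\textit{The cost of a bubble.}
In every stereographic chart the potential of $D$ is subharmonic.
Rearranging the Laplacian of the equation shows that a concentrating piece
of the metric has at least unit volume, with a gain from the divisor
(Proposition~\ref{prop:bol}). For two pieces the gain decays more slowly
than the loss caused by their tails and their interaction. This uses
$n\ge3$, and it excludes concentration for $\rho\le2$
(Proposition~\ref{prop:noconc}).

\smallskip
\noindent\textit{From nonconcentration to uniqueness.}
Once the volume is centered, the divisor enters its Fisher information with
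a favorable sign. A variance inequality for the logarithmic kernel
(Lemma~\ref{lem:variance}) then bounds the density independently of $n$.
Since the second eigenvalue of that kernel is $1/(n+1)$ times the first, in
high dimensions the linearized equation has at most $n+1$ nonpositive
directions. Conformal vector fields supply $n+1$ negative ones unless $D$ is
a football. The solutions are then counted by deforming the divisor.

In dimension two, Troyanov \cite{Tro} and Luo--Tian \cite{LT} settled
existence and uniqueness for negative orders. For positive orders,
Prajapat--Tarantello \cite{PT} classified the footballs and Chen--Lin
\cite{CL} computed the degree. In higher dimensions, Ahmedou--Wu--Zhang
\cite{AWZ1} proved that four-dimensional footballs of negative order are
radial. Hyder--Mancini--Martinazzi \cite{HMM} constructed radial footballs of
every order. Jevnikar--Sire--Yang \cite{JSY} obtained solutions with positive
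orders under a topological hypothesis.

The closest results concern two particular divisors. Li--Li--Wei--Yang
\cite{LLWY} proved that footballs of small positive order are radial and
unique for $n\ge3$, and constructed nonradial ones at larger orders.
Theorem~\ref{thm:all}(ii) extends their small-order theorem to arbitrary
divisors. The uniform divisor $D=|D|\sigma$ gives the equation of the
Chang--Yang conjecture with parameter $1/\rho$. Gui--Moradifam \cite{GM}
settled it for $n=2$. For $n\ge3$, Gui--Li--Wei--Ye \cite{GLWY} treated the
minimizers, and Gui--Hu--Li--Wei--Xie--Ye \cite[Theorem~1.1]{GHL} proved that
every solution is constant when $1<\rho\le2$. In high dimensions
Theorem~\ref{thm:class} contains this result and removes all symmetry from
the data. Their theorem is used here only for Theorem~\ref{thm:all}(iii).

We take from \cite{GLWY,GHL} the use of the second moment matrix and the
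passage from a density bound to rigidity through the spectral gap. The use
of conformal variations in the second variation follows Frank--Lieb
\cite{FL}. Proposition~\ref{prop:bol} combines Talenti's method \cite{Tal} with
a dilation identity. It is a local counterpart of the higher order Bol
inequalities studied by Li--Wei \cite{LW} and Ghosh--Hyder \cite{GH}.
Lemma~\ref{lem:BM} is the argument of Brezis--Merle \cite{BM} with the
dimension tracked, and Lemma~\ref{lem:variance} is a weighted form of
Hoeffding's projection inequality \cite{Hoe}.

\section{Normalization and logarithmic potentials}\label{sec:norm}
The letters $C,c$ denote positive absolute constants. In particular they do
not depend on $n$. Until Section~\ref{sec:sharp} we assume $n\ge3$ and
$1\le\rho\le2$. We write $B(p,\epsilon)$ for chordal balls in $\Sph^n$ and $B_r$ for
Euclidean balls about the origin. For $\xi,\eta\in\Sph^n$ put $s=\xi\cdot\eta$, and for
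a finite measure $\lambda$ put
\[
 \ell_\lambda(\xi)=\int\log(1-s)\,d\lambda(\eta).
\]
On spherical harmonics of degree $k\ge1$ the operator $P$ has eigenvalue
$p_k=k(k+1)\cdots(k+n-1)$, and $h\mapsto-n\ell_h$ has eigenvalue $n!/p_k$; see
\cite[Lemma~3.2]{GLWY}. The first two values of $n!/p_k$ are $1$ and $1/(n+1)$.
Hence
\begin{equation}\label{eq:gap}
 -n\int h\,\ell_h\,d\sigma\le\frac1{n+1}\int h^2\,d\sigma
 \qquad\text{if }\int h\,d\sigma=0,\ \int h\,\xi\,d\sigma=0 .
\end{equation}
Write $e^{nv}=\rho f$, $\nu=f\sigma$ and $D=2(\rho-1)\lambda$, so that $\nu$ and $\lambda$ are
probabilities. Then \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:int}
 \log f=\kappa-n\rho\,\ell_\nu+n(\rho-1)\ell_\lambda ,\qquad\kappa\in\R .
\end{equation}
We also use $\mu=\rho\nu$ and $\Gamma=(\rho-1)\lambda$, so that $\mu-\Gamma$ has mass one.

A M\"obius map $T$ satisfies $1-T\xi\cdot T\eta=|T'(\xi)||T'(\eta)|(1-s)$.
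Thus $(T_*\nu,T_*\lambda)$ solves \eqref{eq:int} whenever $(\nu,\lambda)$ does.
A solution is \emph{centered} if $\int\xi\,d\nu=0$. By Hersch's lemma \cite{Her}
every solution has a centered M\"obius image.

Differentiation in $\xi$ gives
\begin{equation}\label{eq:kernel}
\begin{gathered}
 w_\eta:=-\nabla\log(1-s)=\frac{\eta-s\xi}{1-s},\qquad |w_\eta|^2=\frac{1+s}{1-s},\\
 \nabla^2\log(1-s)=\frac{s}{1-s}\,g_0-w_\eta\otimes w_\eta,\qquad
 \Delta\log(1-s)=\frac{n-2}{1-s}-(n-1).
\end{gathered}
\end{equation}
These hold as distributions, and $(1-s)^{-1}\in L^q$ for $q<n/2$. Consequently
$\ell_\lambda\in H^1$ for every finite measure. The map $h\mapsto\ell_h$ is bounded from
$L^2$ to $C^1$, and from $L^p$ to $C^2$ for $p>n/(n-2)$. We put
\[
 b=-\nabla\ell_\nu=\int w_\eta\,d\nu(\eta),
\]
and regard $b$ as a vector in $\R^{n+1}$.

\begin{lemma}[Small mass estimate]\label{lem:BM}
Every solution has $\kappa\le0$. Let $0<\epsilon\le1$ and $A\subset\Sph^n$. If
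$\mu(B(p,2\epsilon))\le1/8$ for all $p\in A$, then
$\|f\|_{L^2(A)}\le e^\kappa C_\epsilon^{\,n}$, where $C_\epsilon$ depends only on $\epsilon$.
\end{lemma}
\begin{proof}
By Jensen's inequality $\int\log f\,d\sigma\le0$ and $\int\log(1-s)\,d\sigma\le0$.
Integrating \eqref{eq:int} gives $\kappa\le0$. Since $\ell_\lambda\le\log2$, on
$B(p,\epsilon)$ we have
\[
 f\le e^\kappa2^n(4/\epsilon^2)^{2n}
 \exp\Big(n\int_{B(p,2\epsilon)}\log\frac2{1-s}\,d\mu\Big).
\]
By Jensen's inequality the square of the last factor is at most an average
over $\eta$ of $(2/(1-s))^{n/4}$. The $\sigma$-integral of this function is the ratio
of beta integrals $\mathrm B(n/4,n/2)/\mathrm B(n/2,n/2)\le C^n$. Now cover $A$ by at
most $(3/\epsilon)^{n+1}$ balls of radius $\epsilon$ centered in $A$.
\end{proof}

If the hypothesis holds with $A=\Sph^n$, then $\ell_\nu$ is bounded and hence
$f\le C(n,\epsilon)$. It holds for each individual solution with some $\epsilon$.
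Therefore $f$ is bounded, $\ell_\nu\in C^2$, and $f,\log f\in H^1$.

For $e\in\R^{n+1}$ put $x=e\cdot\xi$, $y=e\cdot\eta$ and $X=\nabla x$. Then $\dv X=-nx$ and
\begin{equation}\label{eq:cov}
 (X_\xi+X_\eta)\log(1-s)=-(x+y).
\end{equation}

\begin{lemma}[Kazdan--Warner identities]\label{lem:KW}
If $\rho>1$, then $\int b\,d\lambda=\bar z:=\int z\,d\lambda(z)$ and the matrix
$\int z\otimes b(z)\,d\lambda(z)$ is symmetric. If a solution exists and $\lambda$ is
supported on at most two points, then $D$ is a football.
\end{lemma}
\begin{proof}
Put $\bar x=\int x\,d\nu$. By \eqref{eq:cov}, $\int X\ell_\nu\,d\nu=-\bar x$ and
$\int X\ell_\lambda\,d\nu=-\int X\ell_\nu\,d\lambda-\bar x-e\cdot\bar z$. Therefore
\[
 0=\int\dv(fX)\,d\sigma=\int(X\log f-nx)\,d\nu
  =n(\rho-1)\,e\cdot\Big(\int b\,d\lambda-\bar z\Big).
\]
For a rotation field $\Omega$ the right side of \eqref{eq:cov} is replaced by zero.
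The same computation gives $\int\Omega\ell_\nu\,d\lambda=0$, which is the symmetry.
For the last assertion move the support into a pair $\{\pm e\}$.
Since $b(\pm e)\perp e$, we get $e\cdot\bar z=0$.
\end{proof}

A \emph{chart} is a M\"obius map followed by stereographic projection.
In a chart we write $\mu(x)$ for the Lebesgue density of $\mu$, and we take the
constant $\kappa$ of the transformed solution. Equation \eqref{eq:int} becomes
\begin{equation}\label{eq:flat}
 \mu(x)=\frac{\rho e^\kappa}{|\Sph^n|}
 \exp\Big(-n\int\log\frac{|x-y|^2}{1+|y|^2}\,d(\mu-\Gamma)(y)\Big),
\end{equation}
where the integrand is zero at $y=\infty$. With $\cI\mu=|x|^{-2}*\mu$ it follows that
\begin{equation}\label{eq:lap}
 -\Delta\log\mu=2n(n-2)\,(\cI\mu-\cI\Gamma).
\end{equation}

\section{A localized Bol inequality}\label{sec:bol}
Call a chart \emph{adapted} if $\mu(B_1)\ge1/8$ and every ball of radius $1/2$
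centered in $B_1$ has $\mu$-mass at most $1/8$.

\begin{proposition}[Volume of a concentrating piece]\label{prop:bol}
In an adapted chart, for every $r\ge1$,
\begin{equation}\label{eq:bol}
 \mu(B_r)\ge1+c\int\frac{d\Gamma(z)}{1+|z|^2}
 -C\int_{|y|\ge r}\frac{r^2}{|y|^2}\,d\mu(y).
\end{equation}
\end{proposition}
\begin{proof}
Lemma~\ref{lem:BM} gives $\|f\|_{L^2(B_1)}\le C^n$. A set $E$ with $|E|\le|B_\theta|$
has $\sigma(E)\le(2\theta)^n$. So there is an absolute $\theta\in(0,1)$ such that
\begin{equation}\label{eq:spread}
 \mu(B_1\setminus E)\ge\tfrac1{16}\qquad\text{whenever }|E|\le|B_\theta| .
\end{equation}
Let $\zeta(x)=\zeta_0(|x|/r)$, where $0\le\zeta_0\le1$ is a fixed smooth function equal to
one on $[0,1]$, positive on $[0,2)$ and zero beyond. Put
\[
 U=\zeta^2\mu,\qquad a=\int U\,dx\in[\tfrac18,2],\qquad \delta=\mu(B_{2r}\setminus B_r).
\]
In $B_{2r}$ the function $V=-\Delta\log U$ is locally integrable. By \eqref{eq:lap},
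\begin{equation}\label{eq:V}
 |V-2n(n-2)(\cI\mu-\cI\Gamma)|\le W:=Cn\,r^{-2}\zeta^{-2}\mathbf 1_{B_{2r}\setminus B_r}.
\end{equation}
Let $U^*(t)$, $t=|x|$, be the symmetric decreasing rearrangement of $U$.
Since $U\in H^1$, it is locally absolutely continuous for $t>0$. It is positive
for $t<2r$ and zero at $2r$. Put $E_t=\{U>U^*(t)\}$, so that $|E_t|\le|B_t|$.

We first show that for almost every $t\in(0,2r)$,
\begin{equation}\label{eq:talenti}
 -(U^*)'(t)\,|\partial B_t|\le U^*(t)\int_{E_t}V .
\end{equation}
For $0<\tau_1<\tau_2$ test $V$ against $(\log\min(U,\tau_2)-\log\tau_1)_+$, a bounded $H^1$
function with compact support in $B_{2r}$. This gives
\[
 \int_{\{\tau_1<U<\tau_2\}}|\nabla\log U|^2
 =\int_{\tau_1}^{\tau_2}\Big(\int_{\{U>\tau\}}V\Big)\frac{d\tau}\tau .
\]
The inner integral on the right is right continuous in $\tau$, hence
nonnegative. By the P\'olya--Szeg\H o inequality the left side does not increase
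when $U$ is replaced by $U^*$. Substituting $\tau=U^*(t)$ and differentiating gives
$\beta^2|\partial B_t|\le\beta\int_{E_t}V$, where $\beta=-(\log U^*)'\ge0$. This proves
\eqref{eq:talenti}.

Define
\[
 F(x)=\int_0^{2r}\mathbf 1_{E_t}(x)\,t\,U^*(t)\,dt\le2r^2U(x),
 \qquad\text{so that}\qquad \int FW\le Cn\delta .
\]
Multiply \eqref{eq:talenti} by $t$ and integrate. The left side becomes $na$.
By \eqref{eq:V},
\begin{equation}\label{eq:master}
 a\le2(n-2)\int F\,\bigl(\cI U+\cI(\mu-U)-\cI\Gamma\bigr)+C\delta .
\end{equation}
We estimate the three terms in turn.

Riesz's rearrangement inequality gives $\int_{E_t}\cI U\le\int_{B_t}\cI U^*$. Apply the
divergence theorem on $B_t$ to $\Delta\log|x-y|=(n-2)|x-y|^{-2}$, and then
symmetrize in $x$ and $y$. We obtain
\begin{equation}\label{eq:self}
 (n-2)\int F\,\cI U\le\iint\frac{x\cdot(x-y)}{|x-y|^2}\,U^*(x)U^*(y)\,dx\,dy=\frac{a^2}2 .
\end{equation}

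For every $y$,
\begin{equation}\label{eq:bathtub}
 (n-2)\int_{E_t}\frac{dx}{|x-y|^2}\le(n-2)\int_{B_t}\frac{dx}{|x|^2}=\frac{|\partial B_t|}t .
\end{equation}
Thus $(n-2)\,\cI F(y)\le a$. Also $n\int F\le4r^2a$, and $F$ vanishes outside $B_{2r}$.
Using the first bound for $|y|<4r$ and the second for $|y|\ge4r$, we get
\begin{equation}\label{eq:outer}
 (n-2)\int F\,\cI(\mu-U)\le16a\int_{|y|\ge r}\frac{r^2}{|y|^2}\,d\mu .
\end{equation}

Finally, \eqref{eq:V}, \eqref{eq:talenti}, \eqref{eq:bathtub} and $\rho\le2$ give
\[
 -(U^*)'(t)\le\frac{4n}t\,U^*(t)+\frac{U^*(t)}{|\partial B_t|}\int_{E_t}W .
\]
Multiply by $|E_t\cap B_1|$, which is at most $t|\partial B_t|/n$, and integrate over
$(\theta,2r)$. The left side becomes $\int_{B_1}\min(U,U^*(\theta))$. This is at least
$\mu(B_1\setminus E_\theta)\ge1/16$ by \eqref{eq:spread}. Hence
$1/16\le4n\theta^{-2}\int_{B_1}F+C\delta$. Since $|x-z|^2\le2(1+|z|^2)$ on $B_1$ and
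$|\Gamma|\le1$,
\begin{equation}\label{eq:gain}
 (n-2)\int F\,\cI\Gamma\ge c\int\frac{d\Gamma(z)}{1+|z|^2}-C\delta .
\end{equation}

Insert \eqref{eq:self}, \eqref{eq:outer} and \eqref{eq:gain} in \eqref{eq:master} and
divide by $a$. As $a\le\mu(B_r)+\delta$ and $\delta\le4\int_{|y|\ge r}r^2|y|^{-2}d\mu$, this
gives \eqref{eq:bol}.
\end{proof}

\begin{lemma}[Decay of the tail]\label{lem:tail}
Suppose that in some chart $\mu(B_{4h_1}\setminus B_{h_0/2})\le1/8$ and
\[
 \int\frac{h^2}{h^2+|y|^2}\,d(\mu-\Gamma)(y)\ge\frac{19}{20}\qquad(h_0\le h\le h_1).
\]
Then $\mu(B_{2h}\setminus B_h)\le C(h_0/h)^{5/2}$ for $h_0\le h\le h_1$.
\end{lemma}
\begin{proof}
Let $\kappa(h)$ be the constant of the solution obtained by the dilation
$x\mapsto x/h$. By \eqref{eq:flat},
\[
 \kappa(h)=\kappa+n\log h-n\int\log\frac{h^2+|y|^2}{1+|y|^2}\,d(\mu-\Gamma)(y).
\]
The hypothesis gives $h\kappa'(h)\le-9n/10$ on $[h_0,h_1]$, and $\kappa(h_0)\le0$ by
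Lemma~\ref{lem:BM}. Apply that lemma to the dilated solution on $B_2\setminus B_1$.
It gives $\mu(B_{2h}\setminus B_h)\le2(Ch_0/h)^{9n/10}$. This mass is also at most two,
and $9n/10>5/2$.
\end{proof}

\section{Exclusion of concentration}\label{sec:noconc}

\begin{proposition}[No concentration up to twice the round volume]\label{prop:noconc}
There is an absolute $\epsilon_0\in(0,1)$ such that every centered solution
satisfies $\mu(B(p,\epsilon_0))\le1/8$ for all $p\in\Sph^n$.
\end{proposition}
\begin{proof}
Otherwise there is a sequence of centered solutions for which a smallest
ball $B(p_1,\epsilon_1)$ of $\mu$-mass $1/8$ has $\epsilon_1\to0$. The dimension may vary along
the sequence. We suppress its index and pass to subsequences freely.

Project stereographically from any point at distance at least one from $p_1$.
Translate $p_1$ to the origin and dilate so that the differential at $p_1$ has
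norm $3/(4\epsilon_1)$. At distance $o(1)$ from $p_1$ this chart multiplies distances
by $(1+o(1))\,3/(4\epsilon_1)$. By minimality of $\epsilon_1$ it is eventually adapted.
We may assume that $\mu(B_r)$ converges for each integer $r$. Put
\[
 \alpha=\lim_{r\to\infty}\lim\mu(B_r),\qquad G=\int\frac{d\Gamma(z)}{1+|z|^2}.
\]
The last integral in \eqref{eq:bol} is at most $\mu(B_{jr}\setminus B_r)+2j^{-2}$ for each
$j\ge1$. Take the limit along the sequence, then let $r\to\infty$, and then
$j\to\infty$. This gives
\begin{equation}\label{eq:alpha}
 \alpha\ge1+c\limsup G .
\end{equation}

Since $\rho\le2$, a ball of radius $o(1)$ about $p_1$ has $\nu$-mass at least $1/2-o(1)$.
Centering gives $\int(1+p_1\cdot\xi)\,d\nu=1$. Hence that ball has mass $1/2+o(1)$, and
all but $o(1)$ of the remaining mass lies within $o(1)$ of $-p_1$. Let
$B(p_2,\epsilon_2)$ be a smallest ball of $\mu$-mass $1/8$ with $p_2\cdot p_1\le0$. Then
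$\epsilon_2\to0$ and $|p_1+p_2|\to0$.

Construct as above a chart $x$ at $p_1$ with $p_2$ at infinity, and a chart $x'$ at
$p_2$ with $p_1$ at infinity. Both are adapted, and $|x||x'|=L$ is a constant
tending to infinity. Primes refer to the second chart. For fixed $r$ the balls
$B_r$ and $B_r'$ are eventually disjoint, so $\alpha+\alpha'\le\liminf\rho\le2$.
By \eqref{eq:alpha} in both charts,
\[
 \alpha=\alpha'=1,\qquad\rho\to2,\qquad G+G'\to0 .
\]
At every point $|x|^2\le L$ or $|x'|^2\le L$. Hence $G+G'\ge(\rho-1)/(1+L)$, and
\[
 R=(G+G')^{-1/2}\quad\text{satisfies}\quad R\to\infty,\quad R^2\le3L .
\]

Fix $h_0\ge10$ so that $B_{h_0/10}$ and $B'_{h_0/10}$ eventually have $\mu$-mass at least
$0.98$ each, and put $h_1=R/10$. The set $B_{4h_1}\setminus B_{h_0/2}$ avoids both balls,
so its mass is at most $0.04$. For $h_0\le h\le h_1$,
\[
 \int\frac{h^2}{h^2+|y|^2}\,d(\mu-\Gamma)\ge\frac{0.98}{1.01}-h^2G\ge\frac{19}{20}.
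\]
Thus Lemma~\ref{lem:tail} applies, and likewise in the second chart. With
$r=R^{9/10}$ we get, for each fixed $j$ and in both charts,
\begin{equation}\label{eq:moments}
 \int_{B_r}|x|^2\,d\mu=O(1),\qquad\mu(B_{jr}\setminus B_r)=O(r^{-5/2}).
\end{equation}

Since $r^2=o(L)$, the sphere is the disjoint union of $B_r$, $B_r'$ and
$\mathcal N=\{|x|\ge r,\ |x'|\ge r\}$. Adding \eqref{eq:bol} in the two charts gives
\begin{align*}
 \rho\ge2+cR^{-2}&+\int_{\mathcal N}\Big(1-\frac{Cr^2}{|x|^2}-\frac{Cr^2}{|x'|^2}\Big)d\mu\\
 &-\frac{Cr^2}{L^2}\Big(\int_{B_r}|x|^2\,d\mu+\int_{B'_r}|x'|^2\,d\mu\Big).
\end{align*}
The integrand over $\mathcal N$ is bounded, and it is nonnegative where
$\min(|x|,|x'|)\ge\sqrt{2C}\,r$. By \eqref{eq:moments} and $R^2\le3L$,
\[
 \rho\ge2+cR^{-2}-O(R^{-9/4})-O(R^{-11/5}).
\]
Hence $\rho>2$ eventually, a contradiction.
\end{proof}

\section{The dimension-free bound}\label{sec:bound}
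In this section the solution is centered. We write $\E$ for integration against
$d\nu(\xi)\,d\nu(\eta)$ and $\|\cdot\|$ for the norm of $L^2(\nu)$. Let $m$ be the largest
eigenvalue of $M=\int\xi\otimes\xi\,d\nu$. By Proposition~\ref{prop:noconc}, any two balls of
radius $\epsilon_0$ together carry at most a quarter of $\nu$. Hence
\begin{equation}\label{eq:m}
 m\le1-\vartheta,\qquad\vartheta=\tfrac38\epsilon_0^2 .
\end{equation}
Put
\[
 u(\xi)=\int\frac{s^2}{1-s}\,d\nu(\eta)=\int\frac{d\nu(\eta)}{1-s}-1,\qquad J=\int u\,d\nu .
\]

\begin{lemma}[Variance inequality]\label{lem:variance}
One has $|b|^2\le4mu$ pointwise, and $\|b\|^2\le(\frac12-c)J$.
\end{lemma}
\begin{proof}
By centering, $b(\xi)=\int s\,w_\eta\,d\nu(\eta)$. For a unit vector $e\perp\xi$ put $y=e\cdot\eta$.
Since $y^2\le1-s^2$,
\[
 \frac{y^2}{1-s}=y^2(1+s)+\frac{y^2s^2}{1-s}\le2y^2+2s^2 .
\]
Cauchy--Schwarz gives $(b\cdot e)^2\le4mu$. In particular
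\begin{equation}\label{eq:v1}
 \|b\|^2\le4mJ .
\end{equation}

Let $k(\xi,\eta)=(\eta-\xi)/(1-s)=w_\eta(\xi)-\xi$. This kernel is antisymmetric and
$|k|^2=2/(1-s)$. We have $\E[k\cdot b(\xi)]=\|b\|^2$ and
$\E[(1-s)\,k\cdot b(\xi)]=\E[\eta\cdot b(\xi)]=0$. Therefore
\[
 (1+m)\|b\|^2=\tfrac12\E\bigl[(s+m)\,k\cdot(b(\xi)-b(\eta))\bigr].
\]
The kernel $(s+m)^2$ is positive semidefinite, and its integral in $\eta$ is at
most $m+m^2$. Thus $\E[(s+m)^2|b(\xi)-b(\eta)|^2]\le2m(1+m)\|b\|^2$. Since
$\E|k|^2=2(1+J)$, Cauchy--Schwarz gives
\begin{equation}\label{eq:v2}
 \|b\|^2\le\frac m{1+m}\,(1+J).
\end{equation}

Next put $\Psi(\xi)=\int(1+s)k\,d\nu(\eta)=2b(\xi)-\xi$ and $N=\int\Psi\otimes\xi\,d\nu$.
Then $\|\Psi\|^2=1+4\|b\|^2$ and $\int\Psi\,d\nu=0$. With $|N|$ the Hilbert--Schmidt norm,
expanding the square gives
\[
 0\le\E\bigl[(1+s)\,|k-\Psi(\xi)+\Psi(\eta)|^2\bigr]
 =(2+4J)-4\|\Psi\|^2+\bigl(2\|\Psi\|^2-2|N|^2\bigr).
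\]
Let $e$ be a unit eigenvector of $M$ for $m$, and put $x=e\cdot\xi$, $y=e\cdot\eta$. Then
\[
 -e\cdot Ne=\frac12\,\E\,\frac{(1+s)(x-y)^2}{1-s}
 \ge\frac14\,\E\bigl[(1+s)(x-y)^2\bigr]=\frac{m(1-m)}2 .
\]
It follows that
\begin{equation}\label{eq:v3}
 \|b\|^2\le\frac J2-\frac{m^2(1-m)^2}{16}.
\end{equation}

If $m\le1/16$, use \eqref{eq:v1}. If $J\ge4/\vartheta$, then \eqref{eq:m} and \eqref{eq:v2} give
$\|b\|^2\le(\frac12-\frac\vartheta8)J$. In the remaining case \eqref{eq:v3} gives
$\|b\|^2\le(\frac12-2^{-14}\vartheta^3)J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schwarz}]
We show that $f\le C$ for every centered solution. Proposition~\ref{prop:noconc}
and Lemma~\ref{lem:BM} give a bound in each fixed dimension, so we may assume
that $n$ is large.

By \eqref{eq:kernel}, for every $z\in\Sph^n$,
\begin{equation}\label{eq:ibp}
 \int w_z\cdot\nabla\log f\,d\nu=(n-2)u(z)-1 .
\end{equation}
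Put $I=\|\nabla\log f\|^2$ and $Y=(n-2)J$. By \eqref{eq:int},
$\nabla\log f=n\int w_z\,d(\mu-\Gamma)(z)$. Integrate \eqref{eq:ibp} against $n(\mu-\Gamma)$.
Since $u\ge0$ and $\Gamma\ge0$,
\[
 I=n(n-2)\int u\,d(\mu-\Gamma)-n\le2nY .
\]
Integrating \eqref{eq:ibp} against $\nu$ and using Lemma~\ref{lem:variance} gives
\[
 Y-1\le\|b\|\sqrt I\le Y\sqrt{\frac{(1-2c)\,n}{n-2}} .
\]
For large $n$ it follows that $Y\le C$ and $I\le Cn$.

Fix $z$ and now write $s=\xi\cdot z$. By centering,
$\int(1-s)\,w_z\cdot\nabla f\,d\sigma=\int\nabla s\cdot\nabla f\,d\sigma=n\int s\,d\nu=0$.
We may therefore replace $w_z$ by $s\,w_z$ in \eqref{eq:ibp}. As
$\|s\,w_z\|^2\le2u(z)$, we get $(n-2)u(z)-1\le\sqrt{Cn\,u(z)}$. Hence
\[
 \sup u\le C/n .
\]
Also $m\le2\sup u$, so Lemma~\ref{lem:variance} gives $|b|\le C/n$. If $\rho>1$,
Lemma~\ref{lem:KW} then gives $|\bar z|\le C/n$. By Jensen's inequality,
\[
 -\ell_\nu\le\log(1+u)\le C/n,\qquad
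 (\rho-1)\,\ell_\lambda\le(\rho-1)\log(1+|\bar z|)\le C/n .
\]
Since $\kappa\le0$, equation \eqref{eq:int} gives $\log f\le C$.
\end{proof}

\section{The linearized equation}\label{sec:lin}
For $\psi\in C(\Sph^n)$ let $\nu[\psi]$ be the probability with density proportional to
$e^\psi K_{\rho,\lambda}$, where $K_{\rho,\lambda}=e^{n(\rho-1)\ell_\lambda}$. Solutions of \eqref{eq:int}
correspond bijectively to fixed points of
\[
 \cT_{\rho,\lambda}(\psi)=-n\rho\,\ell_{\nu[\psi]} .
\]
Give the probabilities $\lambda$ the weak topology. Then $\ell_\lambda\in L^2$ depends
continuously on $\lambda$. The weight $K_{\rho,\lambda}$ is bounded by $2^{n(\rho-1)}$, so it is
continuous in $(\rho,\lambda)$ with values in each $L^p$, $p<\infty$. Hence $\cT$ is compact,
and $\cT$ and its $\psi$-derivative are jointly continuous. In particular:
\begin{equation}\label{eq:conv}
\parbox{0.85\linewidth}{a sequence of solutions on $\Sph^n$ with uniformly bounded
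densities has a subsequence along which $(\rho,\lambda,\psi)$ converges to a solution.}
\end{equation}
By Theorem~\ref{thm:schwarz} this applies to centered solutions.

On the functions $\phi\in L^2(\nu)$ with $\int\phi\,d\nu=0$ define
\begin{equation}\label{eq:H}
 \cH(\phi)=\int\phi^2\,d\nu+n\rho\iint\log(1-s)\,\phi(\xi)\phi(\eta)\,d\nu\,d\nu .
\end{equation}
This form is M\"obius invariant. Its radical consists of the $\phi$ for which
$\phi+n\rho\,\ell_{\phi\nu}$ is constant. The map $\dot\psi\mapsto\dot\psi-\int\dot\psi\,d\nu$ identifies
the kernel of $\mathrm{Id}-d\cT$ with this radical. We call a solution
\emph{nondegenerate} if the radical is trivial.

Let $\delta_0$ be a small absolute constant, to be fixed in
Proposition~\ref{prop:nondeg}. A centered solution is \emph{tame} if
\[
 \rho\sup f<n+1,\qquad\sup|\nabla^2\ell_\nu|\le\delta_0 ,
\]
where the Hessian is measured in the operator norm.

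\begin{lemma}\label{lem:tame}
For each $n\ge3$ there is $\rho_n\in(1,2]$ such that all centered solutions with
$\rho\le\rho_n$ are tame. For all large $n$ one may take $\rho_n=2$.
\end{lemma}
\begin{proof}
Since $\ell_\sigma$ is constant, \eqref{eq:kernel} gives $\int s^2(1-s)^{-1}d\sigma=1/(n-2)$ and
$\int w_\eta\otimes w_\eta\,d\sigma(\eta)=g_0/(n-2)$. For a centered solution
$\nabla^2\ell_\nu=u\,g_0-\int w_\eta\otimes w_\eta\,d\nu(\eta)$. Thus $f\le C$ implies
$|\nabla^2\ell_\nu|\le C/(n-2)$, which proves the second assertion.

Now fix $n$ and take centered solutions with $\rho\to1$. By \eqref{eq:conv} a
subsequence converges to a centered solution with $D=0$, which is smooth.
Every smooth solution of \eqref{eq:main} with $D=0$ is a M\"obius pullback of $g_0$
\cite{CY}, so the limit has $f=1$. Along the subsequence
$\limsup\sup f\le1$, and $f\to1$ in every $L^p$, $p<\infty$. Hence $\nabla^2\ell_\nu\to0$
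uniformly, and these solutions are eventually tame.
\end{proof}

\begin{lemma}\label{lem:twotame}
Two tame solutions with the same $\rho$ and $\lambda$ coincide.
\end{lemma}
\begin{proof}
Put $h=f_1-f_2$. By \eqref{eq:int} and \eqref{eq:gap},
\[
 \frac{\int h^2\,d\sigma}{\max_i\sup f_i}\le\int h\log\frac{f_1}{f_2}\,d\sigma
 =-n\rho\int h\,\ell_h\,d\sigma\le\frac\rho{n+1}\int h^2\,d\sigma .\qedhere
\]
\end{proof}

\begin{proposition}[Index and kernel]\label{prop:nondeg}
Consider a tame solution with $\rho>1$. If $D$ is not a football, the solution is
nondegenerate and $\cH$ has index $n+1$. If $D$ is a football, the solution is
rotationally symmetric after its two points are made antipodal.
\end{proposition}
\begin{proof}
If $\int\phi\,d\nu=0$ and $\int\phi\,\xi\,d\nu=0$, then \eqref{eq:gap} with $h=\phi f$ gives
\[
 \cH(\phi)\ge\Big(1-\frac{\rho\sup f}{n+1}\Big)\int\phi^2\,d\nu .
\]
So the index and the nullity of $\cH$ add up to at most $n+1$.

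To find negative directions we first change the normalization. The field $b$
vanishes at a maximum of $\ell_\nu$, so $|b|\le C\delta_0$. By Lemma~\ref{lem:KW},
$|\bar z|\le C\delta_0$. The Lorentz boost taking $(1,\bar z)$ to $(\sqrt{1-|\bar z|^2},0)$ acts on
the light cone by
\[
 (1,z)\mapsto\omega(z)\,(1,Tz),\qquad\omega(z)=\frac{1-\bar z\cdot z}{\sqrt{1-|\bar z|^2}} ,
\]
where $T$ is a M\"obius map with conformal factor $1/\omega$. By linearity
$\int\omega\,Tz\,d\lambda=0$. Moreover $\ell_{T_*\nu}\circ T-\ell_\nu+\log\omega$ is constant. Replace the
solution by its image under $T$ and keep the notation, writing $\omega$ for
$\omega\circ T^{-1}$. Then
\begin{equation}\label{eq:gauge}
 \int\omega z\,d\lambda=0,\qquad
 |\omega-1|+|b|+|\nabla^2\ell_\nu|+\operatorname{Lip}b\le C\delta_0 .
\end{equation}

Put $d(z,z')=\sqrt{1-(z\cdot z')^2}$. Lemma~\ref{lem:KW} gives, for every $z$,
\[
 (1+z\cdot\bar z)\,b(z)=\int(1+z\cdot z')\bigl(b(z)-b(z')\bigr)d\lambda(z')
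 +\bar z+\int\bigl(z\cdot b(z')\bigr)z'\,d\lambda(z').
\]
Project this identity onto $z^\perp$. The projection of $z'$ has length $d(z,z')$, and
$(1+z\cdot z')|z-z'|\le2d(z,z')$. Also $\bar z=\int(1-\omega)z'\,d\lambda(z')$ by \eqref{eq:gauge}.
Therefore
\begin{equation}\label{eq:bsmall}
 |b(z)|\le C\delta_0\int d(z,z')\,d\lambda(z').
\end{equation}

For a unit vector $e$ let $x=e\cdot\xi$ and $X=\nabla x$, and put
$\phi_e=X\log f-nx\in L^2(\nu)$. Then $h=\phi_ef=\dv(fX)$ has mean zero. By
\eqref{eq:cov}, $\ell_h=X\ell_\nu+x$ up to a constant. Hence
\begin{equation}\label{eq:phie}
 \phi_e+n\rho\,\ell_h=n(\rho-1)(X\ell_\lambda+x)+\text{const}.
\end{equation}
Multiply by $h$ and integrate. A second use of \eqref{eq:cov}, together with
$\nabla_XX=-xX$, gives
\[
 \cH(\phi_e)=-n(\rho-1)\int X\ell_h\,d\lambda
 =-n(\rho-1)\int\bigl(|X|^2+\nabla^2\ell_\nu(X,X)+x\,X\cdot b\bigr)d\lambda .
\]
Now $|X(z)|=d(z,e)$ and $d(z,z')\le|X(z)|+|X(z')|$. By \eqref{eq:bsmall},
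$\int|X||b|\,d\lambda\le C\delta_0\int|X|^2d\lambda$. We fix $\delta_0$ so small that
\begin{equation}\label{eq:negative}
 \cH(\phi_e)\le-\tfrac12n(\rho-1)\int(1-x^2)\,d\lambda .
\end{equation}

If $D$ is not a football, then by Lemma~\ref{lem:KW} its support has at least three
points. The right side of \eqref{eq:negative} is then negative for every $e$. Since
$\phi_e$ is linear in $e$, the index is $n+1$ and the nullity is zero.

If $D$ is a football, \eqref{eq:gauge} shows that its points are antipodal, say $\pm e$.
The directions orthogonal to $e$ give index at least $n$, so the nullity is at
most one. Here $\ell_\lambda=\frac12\log(1-x^2)$ and $X\ell_\lambda+x=0$. By \eqref{eq:phie}, $\phi_e$ lies
in the radical. It is nonzero because $\int x\phi_e\,d\nu=-\int(1-x^2)\,d\nu$. For a rotation
field $\Omega$ about the axis, differentiation of \eqref{eq:int} shows that $\Omega\log f$ also
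lies in the radical. So $\Omega\log f$ is a multiple of $\phi_e$. Since
$\int x\,\Omega f\,d\sigma=0$, that multiple is zero.
\end{proof}

\section{Continuation and the classification}\label{sec:cont}

\begin{lemma}[Compactness for a given divisor]\label{lem:proper}
Fix $n\ge3$ and consider solutions with $\rho_k\to\rho\in(1,2]$. Suppose either that
$\lambda_k\to\lambda$ in total variation and $\lambda$ has no atom of mass exactly $1/2$, or that
$\lambda_k\to\sigma$ weakly. Then a subsequence of the fixed points $\psi_k$ converges in
$C(\Sph^n)$.
\end{lemma}
\begin{proof}
Choose M\"obius maps $T_k$ which center the solutions. If they stay in a compact
set, the densities are bounded and \eqref{eq:conv} applies. Otherwise, along a
subsequence, $T_k$ converges to a constant $p$ locally uniformly off one point $q$,
and $T_kq\to p'$. In the first case $(T_k)_*\lambda_k$ tends weakly to
$(1-a)\delta_p+a\delta_{p'}$, where $a=\lambda(\{q\})\ne1/2$. In the second case it tends to
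$\delta_p$. By \eqref{eq:conv} for the centered solutions, this limit admits a solution.
That contradicts Lemma~\ref{lem:KW}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class} and of Theorem~\ref{thm:all}(ii)]
Fix $1<\rho\le\rho_n$. By Lemma~\ref{lem:tame} it suffices to prove the three assertions
of Theorem~\ref{thm:class} for this $\rho$. Every solution has a tame M\"obius image.
So by Proposition~\ref{prop:nondeg}, every solution whose divisor is not a football
is nondegenerate of index $n+1$.

Consider a segment $\lambda_t=(1-t)\lambda_0+t\lambda_1$ on which no measure has an atom of mass
exactly $1/2$. By Lemma~\ref{lem:proper} and the implicit function theorem, the number
of solutions is finite and independent of $t\in[0,1]$.

For $\lambda=\sigma$ we have
$\int b\,d\sigma=-n\int\ell_\nu\,\xi\,d\sigma=\int\xi\,d\nu$, since $-n\ell$ is the identity on first
harmonics. By Lemma~\ref{lem:KW} every solution is centered, and by
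Lemma~\ref{lem:twotame} the only one is $f=1$. The segment from a stable $\lambda$ to $\sigma$
consists of stable measures. This proves (i).

If $\lambda(\{q\})>1/2$, use the segment from $\lambda$ to $\delta_q$. There is no solution at its
endpoint by Lemma~\ref{lem:KW}, hence none for $\lambda$. If $\lambda(\{q\})=1/2$ and $D$ is not a
football, a solution would be nondegenerate. It would persist for
$(1-t)\lambda+t\delta_q$ with small $t>0$, which has just been excluded. This proves (iii).

Finally let $\lambda=\frac12(\delta_e+\delta_{-e})$. For $0<t\le1$ the measure $(1-t)\lambda+t\sigma$ is stable
and even. Its unique solution is even, hence centered. Letting $t\to0$ in
\eqref{eq:conv} gives a solution for $\lambda$. By Proposition~\ref{prop:nondeg} every solution
for $\lambda$ is rotationally symmetric about the axis. A dilation along the axis
therefore centers it and preserves $\lambda$. Lemma~\ref{lem:twotame} now proves (ii).
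\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(i) and (iii)]
Let $\lambda$ be stable and $1<\rho\le2$. Deform $\lambda$ linearly to $\sigma$, and then move $\rho$ to
$\rho_n$. By Lemma~\ref{lem:proper} the fixed points stay in a compact set. At the end
there is exactly one, and it is nondegenerate. Thus $\mathrm{Id}-\cT_{\rho,\lambda}$ has
Leray--Schauder degree $\pm1$ on a large ball. This proves (i).

All probabilities weakly close to $\sigma$ are stable, so in (iii) only uniqueness for
$\rho\in[\rho_n,2]$ remains. If it fails, there are $\rho_k\to\rho\in[\rho_n,2]$ and $\lambda_k\to\sigma$ with
two distinct solutions each. By Lemma~\ref{lem:proper} both converge along a
subsequence to solutions for $(\rho,\sigma)$. These are constant by
\cite[Theorem~1.1]{GHL}. At the constant solution the nonzero eigenvalues of $d\cT$ are
$\rho\,n!/p_k$, $k\ge1$, and none equals one. The implicit function theorem gives a
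contradiction.
\end{proof}

\section{Antipodal concentration above the threshold}\label{sec:sharp}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
The supremum of $e^{nv(\xi)+nv(\eta)}(1-\xi\cdot\eta)^n$ is M\"obius invariant. So the conclusion
of Theorem~\ref{thm:schwarz} fails for any family of continuous solutions with
$v(e)+v(-e)\to\infty$. Fix a unit vector $e$ and put $x=e\cdot\xi$. For $0<r<1$ let
\[
 \beta_\pm=(1-r^2)^{n/2}(1\mp rx)^{-n}.
\]
These are M\"obius images of $\sigma$. They concentrate at $\pm e$ as $r\to1$, and
$P\log\beta_\pm=n!\,(\beta_\pm-1)$.

For $n=2$ take $e^{2v}=\max(\beta_+,\beta_-)$. By Kato's inequality $-\Delta v+1\le e^{2v}$.
The relative volume is less than two and $v(\pm e)\to\infty$.

For $n\ge3$ take $e^{nv_r}=2^n(1-r^2)^{-n/2}\beta_+\beta_-$. Since $(1+rx)^n+(1-rx)^n<2^n$, we
have $e^{nv_r}>\beta_++\beta_-$. Hence $v_r$ solves \eqref{eq:main} with
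\[
 \tfrac12D_r=1+e^{nv_r}-\beta_+-\beta_->1 .
\]
On $\{x\ge0\}$ the ratio $e^{nv_r}/\beta_+=(2/(1+rx))^n$ is bounded, and it tends to one as
$r\to1$, $x\to1$. Thus the relative volumes $\rho(r)$ tend to two from above, and
$D_r\to2\sigma$ in total variation. Since $v_r(\pm e)\to\infty$, the bound fails.

The constant solution for $(\rho,\lambda)=(2,\sigma)$ is nondegenerate. Hence all data
sufficiently close to $(2,\sigma)$ admit a fixed point close to the constant one.
Fix $r$ near one. Then the data $(\rho(r),\lambda_r)$ of $v_r$ are this close, while its fixed
point $\psi_r$ is far from the constant one. It remains to show that $\psi_r$ persists for
some finitely supported $\lambda$ near $\lambda_r$.

Put $A=d\cT(\psi_r)$. The derivative of $\cT$ in a direction $\dot\lambda=h\sigma$ of mean zero is
$n(\rho-1)A\ell_h$. The range of $\mathrm{Id}-A$ is closed and of finite codimension, and
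together with the range of $A$ it spans $C(\Sph^n)$. Also $A$ annihilates constants.
By density there are finitely many nonconstant spherical harmonics $h_i$ such that
\[
 (\psi,t)\mapsto\psi-\cT_{\rho(r),\lambda(t)}(\psi),\qquad\lambda(t)=\lambda_r+\sum_it_ih_i\sigma ,
\]
has surjective derivative at $(\psi_r,0)$. The measures $\lambda(t)$ are positive for small $t$.
Partition the sphere into small cells and move the mass of $\lambda(t)$ in each cell to
one fixed point of that cell. As the mesh tends to zero, the potentials of the
discretized measures $\lambda_r$ and $h_i\sigma$ converge in every $L^p$, $p<\infty$. The resulting
maps therefore converge in $C^1$ near $(\psi_r,0)$, and they have zeros tending to this
point. The corresponding divisors are finitely supported and stable, and each has
at least two solutions.
\end{proof}

\end{document}
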